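\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{them}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\renewcommand{\thelem}{A.\arabic{lem}}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}

\title{Wishart's cluster tree estimator (HDBSCAN) in all dimensions:\\
consistency and sharp thresholds using percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wishart's estimator of the cluster tree of a density on $\bbR^d$ keeps the sample points that have $k$ observations within distance $r$, and links those within distance $r$ of each other. It is the hierarchy behind DBSCAN and HDBSCAN. Chaudhuri and Dasgupta [\emph{NIPS} \textbf{23} (2010)] proved consistency with $k$ of order $d\log n$ after lengthening the links by a factor $\sqrt2$, and asked whether the original estimator is consistent with such $k$. We show that it is, and that $k$ of order $\log n$ suffices, with a constant free of the dimension. Their bound on the sample size, however, fails unless $k$ is exponential in $d$. We show that clusters must be about $\sqrt{d/(8\log k)}$ neighborhood radii thick, and that the constant $8$ is exact over a wide range of $k$. In every fixed dimension $d\ge2$, we also find the exact value of $k/\log n$ at which two given clusters become distinguishable. The proofs treat the thresholded sample as a percolation process and determine where it is subcritical and where it is supercritical.
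\end{abstract}

\section{Introduction}

We are given $n$ independent observations from a density $f$ on $\bbR^d$ and wish to recover its clusters, meaning the connected components of the sets $\{f\ge\lambda\}$. As $\lambda$ varies, these form the cluster tree of $f$. The oldest estimator of this tree is single linkage. Hartigan \cite{H} used continuum percolation to show that it is inconsistent when $d\ge2$; see also Penrose \cite{P95}. Wishart \cite{W} had already proposed a remedy: before linking points at distance at most $r$, discard those with fewer than $k$ observations within that distance. For one value of $r$, this gives the clusters of core points in DBSCAN (Ester \emph{et al.} \cite{EKSX}). Across all values of $r$, it gives the hierarchy computed by HDBSCAN (Campello, Moulavi and Sander \cite{CMS}). Both are among the most widely used clustering methods.

The standard theory covers a modified procedure. Chaudhuri and Dasgupta \cite{CD} allowed links of length $\alpha r$ and obtained finite-sample guarantees for $\sqrt2\le\alpha\le2$ and $k$ of order $d\log n$. For Wishart's choice, $\alpha=1$, the known argument needs $k$ exponential in $d$. They left open whether $\alpha=1$ is consistent with $k$ of order $d\log n$; see also Chaudhuri \emph{et al.} \cite{CDKL}. The extensions to manifolds (Balakrishnan \emph{et al.} \cite{BNRSW}) and to stronger notions of convergence (Eldridge, Belkin and Wang \cite{EBW}) keep the longer links. The analyses of DBSCAN and of nearest-neighbor graphs known to us either lengthen the links or let the constants depend on $d$ (Jiang \cite{J}; Maier, Hein and von Luxburg \cite{MHL}; Sriperumbudur and Steinwart \cite{SS}; Wang, Lu and Rinaldo \cite{WLR}). The usual way to prove connectivity at range $r$ is to find an observation in every ball of radius about $r/2$, and this costs a factor $2^d$.

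We approach the question through an idea of Arias-Castro and Grimmett \cite{AG}, who studied the detection of an anomalous region in a lattice of sensors. They regard the sites that survive a threshold as a percolation process, and read off the performance of a method based on connected components from the phase of that process in each region. Many background sites may survive, provided that they are subcritical, since their largest cluster is then negligible. Inside the region of interest, a supercritical process supplies a large cluster although many sites are missing. We apply this reasoning to the sample thresholded by its nearest-neighbor distances.

We obtain three results. First, Wishart's estimator is consistent at any given contrast with $k$ of order $\log n$, uniformly in $d$. This answers the question of \cite{CD} and also removes the factor $d$. Second, in high dimensions the graph can be subcritical \emph{inside} a cluster, even when the cluster is many radii thick. We locate this transition. It shows that Wishart's estimator, with $k$ polynomial in $d$, needs superexponentially more data than the modified one. Third, in fixed dimension, the level at which two clusters merge is set by percolation across the valley between them. This yields the exact threshold for $k/\log n$.

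Section~\ref{sec:frame} fixes the framework. Section~\ref{sec:finite} contains the finite-sample results, and Section~\ref{sec:fixed} the threshold in fixed dimension. Section~\ref{sec:disc} is a discussion. All proofs are in the Appendix.

\section{Mathematical framework and known bounds}\label{sec:frame}

Let $X_1,\dots,X_n$ be i.i.d.\ with density $f$ and distribution $F$. Write $B(x,r)$ for the closed Euclidean ball, $v_d$ for the volume of the unit ball, and $A_\sigma=\bigcup_{x\in A}B(x,\sigma)$. Fix an integer $2\le k\le n$ and a number $\alpha\in[1,2]$.

For $r>0$, the graph $G_r$ has as vertices those $X_i$ for which $B(X_i,r)$ contains at least $k$ sample points, $X_i$ included. Two vertices are adjacent if their distance is at most $\alpha r$. The graphs $G_r$ increase with $r$, and their components form the estimated tree. Wishart's estimator is the case $\alpha=1$.

We say that the estimator \emph{resolves} two sets $A,A'$ if there is an $r$ such that the sample points of $A$ lie in one component of $G_r$, those of $A'$ lie in one component, and no component meets both sets. It is \emph{Hartigan consistent} for $f$ if, for each $\lambda>0$, it resolves any two distinct components of $\{f\ge\lambda\}$ with probability tending to 1.

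Following \cite{CD}, two connected sets $A,A'$ are \emph{$(\sigma,\eps)$-separated} if there is a set $S$ that meets every path from $A$ to $A'$ and satisfies
\[
\sup_{S_\sigma}f<(1-\eps)\lambda,\qquad\text{where }\lambda:=\inf_{A_\sigma\cup A'_\sigma}f .
\]
Thus $\sigma$ measures thickness and $\eps$ measures contrast. Let $r_0$ be the radius of a ball that holds $k$ points on average at density $\lambda$. The \emph{resolution} of the pair is $\rho=\sigma/r_0$, so that
\begin{equation}\label{rho}
n\lambda v_dr_0^d=k,\qquad n=\frac{k\rho^d}{\lambda v_d\sigma^d}.
\end{equation}
A requirement on $\rho$ is therefore a requirement on the sample size.

In this notation, the theorem of Chaudhuri and Dasgupta \cite{CD}, in the form given in \cite{CDKL}, implies the following at any fixed confidence level. If $\alpha\ge\sqrt2$ and $k\ge C\eps^{-2}d\log n$, then the estimator resolves all $(\sigma,\eps)$-separated pairs with $\rho\ge3$. Those papers also give a minimax lower bound, which shows that the resulting sample size is optimal up to a factor exponential in $d$ and logarithmic terms.

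\section{Finite samples in arbitrary dimension}\label{sec:finite}

\subsection{Supercritical clusters}

The main step is a connectivity result for random geometric graphs in which the required degree does not depend on the dimension.

\begin{prp}\label{prp:conn}
For each $\eta\in(0,1)$ there is a constant $C$, depending only on $\eta$, with the following property. Let $L\ge\log n$ and $D\ge CL$, and put
\[
R=2+(1+\eta)\sqrt{\frac{d}{8\log(D/L)}} .
\]
With probability at least $1-e^{-L}$, the following holds simultaneously for all $\lambda,s>0$ with $n\lambda v_ds^d\ge D$ and all connected sets $A$ with $f\ge\lambda$ on $A_{Rs}$. Any two sample points in $A$ are joined by a chain of sample points in $A_{(R+1)s}$ whose steps have length at most $s$.
\end{prp}

When $D$ is polynomial in $d$, nearly every ball of radius $s/2$ at density $\lambda$ is empty, so a covering argument cannot work. We explore the cluster of one point instead, and show that the exploration cannot stop before it covers most of a ball of radius $Rs$. The geometric part of the argument combines the overlap of nearby balls with an isoperimetric inequality. It is modeled on the analysis of the ball walk by Kannan, Lov\'asz and Simonovits \cite{KLS}. Large clusters are then joined by exposing the points in two stages, a standard device in percolation.

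\begin{them}\label{thm:upper}
For each $\eta\in(0,1)$ there is a constant $C$, depending only on $\eta$, with the following property. Let $\eps,\delta\in(0,1)$, $L=\log(n/\delta)$, $\alpha\in[1,2]$ and $k\ge C\eps^{-2}L$. With probability at least $1-\delta$, the estimator resolves every $(\sigma,\eps)$-separated pair, for every $\sigma>0$, whose resolution satisfies
\begin{equation}\label{upper}
\rho\ \ge\ (1+\eta)\sqrt{\frac{d}{8\log(\alpha^dk/L)}}+13 .
\end{equation}
\end{them}

For a given pair, (\ref{upper}) holds as soon as $n/k$ is large enough. Taking $\alpha=1$ thus answers the question of \cite{CD} in the affirmative. The theorem also covers the range $1<\alpha<\sqrt2$. For any fixed $\alpha>1$, the right-hand side of (\ref{upper}) is at most $13+(2\log\alpha)^{-1/2}$, so a bounded resolution suffices in all dimensions.

\subsection{Subcritical clusters}

For $\alpha=1$, the resolution required by (\ref{upper}) grows with $d$. This is a property of the estimator. In high dimensions, continuum percolation resembles a branching random walk (Penrose \cite{P96}). Each step of the walk is nearly orthogonal to the current position, so the walk drifts outward and leaves a narrow tube faster than it can multiply.

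\begin{them}\label{thm:lower}
For each $\eta\in(0,1)$ there is a constant $C$, depending only on $\eta$, with the following property. Suppose that $\alpha\in[1,2]$, $C\log n\le k\le n/d^d$ and
\begin{equation}\label{lower}
0<\rho\ \le\ (1-\eta)\sqrt{\frac{d}{8\log(\alpha^dk)}}-C .
\end{equation}
Then there are a density and a $(\sigma,1/2)$-separated pair of resolution $\rho$ that the estimator resolves with probability at most $4/k$.
\end{them}

The failure concerns the whole tree, so no choice of $r$ repairs it. Taking $\alpha=1$ and $\rho=3$, we see that the guarantee quoted in Section~\ref{sec:frame} cannot hold for Wishart's estimator unless $k\ge e^{cd}$ for an absolute constant $c>0$.

\subsection{The critical resolution}

Fix $\eps=1/2$ and $\delta$, and let $d\to\infty$ with $n\ge kd^d$. If $\log k/\log\log n\to\infty$ and $\log(\alpha^dk)=o(d)$, then Theorems~\ref{thm:upper} and~\ref{thm:lower} match. The resolution needed in the worst case is
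\[
(1+o(1))\sqrt{\frac{d}{8(\log k+d\log\alpha)}} .
\]

Now take the setting of the original question, where $\alpha=1$ and $k\asymp d\log n$, and suppose that $\log n$ is at most a power of $d$. Both logarithms in (\ref{upper}) and (\ref{lower}) are then of order $\log d$, and the critical resolution is of order $\sqrt{d/\log d}$. By (\ref{rho}), Wishart's estimator needs
\[
n=\frac{k}{\lambda v_d\sigma^d}\,\Bigl(\frac{d}{\log d}\Bigr)^{d/2}e^{O(d)}
\]
observations in the worst case. With any fixed $\alpha>1$, the factor $(d/\log d)^{d/2}$ disappears.

\section{The number of neighbors in fixed dimension}\label{sec:fixed}

Here $d\ge2$ and $\alpha$ are fixed, $f$ is continuous with compact support, and $n\to\infty$. Let $A,A'$ be compact connected sets, each the closure of its interior. Define
\[
\lambda=\min_{A\cup A'}f,\qquad \mu=\sup_\gamma\ \min_{x\in\gamma}f(x),
\]
where $\gamma$ ranges over the paths from $A$ to $A'$. Thus $\mu$ is the level at which the two sets merge in the cluster tree.

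\begin{them}\label{thm:fixed}
Assume that $0<\mu<\lambda$ and that $k/\log n\to\beta\in[0,\infty)$. Let
\[
\beta_*=\Bigl(\frac\lambda\mu-1-\log\frac\lambda\mu\Bigr)^{-1}.
\]
The probability that the estimator resolves $A,A'$ tends to $1$ if $\beta>\beta_*$, and to $0$ if $\beta<\beta_*$.
\end{them}

The threshold depends on neither $d$ nor $\alpha$. It reflects two different constraints. Every sample point of $A\cup A'$ must survive, which is a large deviation condition of the kind that governs the largest nearest-neighbor link (Penrose \cite{P03}). In the valley, polynomially many points may survive, and all that matters is whether they percolate. This is the role played by the subcritical background in \cite{AG}.

Since $\beta_*\to\infty$ as $\mu\uparrow\lambda$, no fixed multiple of $\log n$ serves for all contrasts.

\begin{cor}\label{cor:hart}
Let $d\ge2$, $\alpha\in[1,2]$ and $k=o(n)$. The estimator is Hartigan consistent for every continuous, compactly supported density if and only if $k/\log n\to\infty$.
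\end{cor}

\section{Discussion}\label{sec:disc}

The parameters $k$ and $\alpha$ serve different purposes. A value of $k$ of order $\eps^{-2}\log n$ is needed to tell a cluster from a valley, and it is enough in every dimension. The expected degree $\alpha^dk$ decides how thin a cluster may be before the graph inside it becomes subcritical. In high dimensions, a small increase in $\alpha$ therefore has the same effect on connectivity as an exponential increase in $k$.

Our results have limits. They concern the hierarchy, and not the rule by which HDBSCAN extracts a single partition from it. Theorem~\ref{thm:lower} is a worst-case statement, and it relies on the density dropping sharply outside a narrow part of a cluster. The bounds (\ref{upper}) and (\ref{lower}) differ by the factor $L$ inside the logarithm, which matters when $k$ is only polylogarithmic in $n$. They also differ by additive constants, which matter when $\alpha^dk$ is exponential in $d$. In particular, for $\alpha\ge\sqrt2$ the constant required of $\rho$ in \cite{CDKL} is smaller than ours.

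\appendix
\section*{Appendix: Proofs}
\setcounter{section}{1}
\setcounter{subsection}{0}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\noindent\emph{Notation.} The letters $c,C$ denote positive constants that may change from line to line. They are absolute unless stated otherwise, and $c_\eta$ depends only on $\eta$. We write $|E|=\vol(E)/v_d$ for normalized volume, $\|\cdot\|$ for the Euclidean norm, and $\bar\Phi$ for the standard normal survival function.

\subsection{Some distributional properties}

Let $\xi$ be uniform in $B(0,1)$. Its first coordinate has density $\omega(1-t^2)^{(d-1)/2}$ on $[-1,1]$, where $\omega=v_{d-1}/v_d$ satisfies $\sqrt{d/(2\pi)}\le\omega\le\sqrt d$. Since $\E\xi_1^{2j}=(2j-1)!!/\prod_{i=1}^j(d+2i)$, we have
\begin{equation}\label{subg}
\E e^{\langle w,\xi\rangle}\le e^{\|w\|^2/(2d)}\qquad\text{for all }w\in\bbR^d .
\end{equation}
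For $2\le R\le3\sqrt d$, define
\[
K=B(0,R),\qquad H(z)=B(z,1)\cap K,\qquad \ell=\min_{z\in K}|H(z)| .
\]

\begin{lem}\label{lem:geom}
\emph{(a)} We have $\ell\ge\frac12\bar\Phi\bigl(\sqrt{(d+2)/(4R^2-1)}\bigr)$.

\emph{(b)} There is an absolute constant $c_0\in(0,1]$ such that, with $\theta=c_0/d$, all $z,y\in K$ satisfy
\[
\bigl|H(z)\setminus B\bigl((1-\theta)z+\theta y,1\bigr)\bigr|\le|H(z)|/4 .
\]
\end{lem}

\begin{proof}
(a) The function $|H(z)|$ is non-increasing in $\|z\|$, so we may take $z=-Re_1$. Then $z+\xi\in K$ whenever $\xi_1\ge1/(2R)$. This is the event that $\xi_1/(1-\xi_1^2)^{1/2}\ge(4R^2-1)^{-1/2}$. The last variable has density $\omega(1+y^2)^{-(d+2)/2}\ge\omega e^{-(d+2)y^2/2}$. We integrate and use $\omega\sqrt{2\pi/(d+2)}\ge1/2$.

(b) Let $z+\zeta$ be uniform in $H(z)$, and let $w=\theta(y-z)$, so that $\|w\|\le2R\theta$. The set $H(z)$ is convex and contains $z$. Hence $\P(\|\zeta\|\le t)\ge t^d$ for $t\le1$, and so $\P(\|\zeta\|^2>1-1/(8d))\le1/8$.

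Part (a) gives $\ell\ge ce^{-d/R^2}$, and $d/R^2\ge1/9$. By (\ref{subg}), a large absolute constant $M$ therefore satisfies
\[
\P\bigl(\langle\zeta,w\rangle<-M\|w\|/R\bigr)\le\ell^{-1}e^{-dM^2/(2R^2)}\le1/8 .
\]
Outside these two events,
\[
\|\zeta-w\|^2\le1-\frac1{8d}+4M\theta+4R^2\theta^2\le1-\frac1{8d}+\frac{4Mc_0+36c_0^2}{d},
\]
which is at most 1 when $c_0$ is small.
\end{proof}

\begin{lem}\label{lem:core}
Let $\eps\in(0,1]$, $L\ge\log n$ and $k\ge C\eps^{-2}L$. With probability at least $1-e^{-L}$, the following holds for all $i$ and $r$. The point $X_i$ is a vertex of $G_r$ if $nF(B(X_i,r))\ge(1+\eps/4)k$, and it is not a vertex if $nF(B(X_i,r))\le(1-\eps/4)k$.
\end{lem}

\begin{proof}
Condition on $X_i$. The function $r\mapsto F(B(X_i,r))$ is continuous and non-decreasing. It thus suffices to consider the smallest radius with mass $(1+\eps/4)k/n$, if there is one, and the largest with mass $(1-\eps/4)k/n$. The numbers of other sample points in these balls are $\operatorname{Bin}(n-1,(1\pm\eps/4)k/n)$. By Chernoff's bound, each is on the wrong side of $k-1$ with probability at most $e^{-c\eps^2k}$. Now sum over $i$.
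\end{proof}

\subsection{On the size of percolation clusters}

\begin{lem}\label{lem:ball}
Let $2\le R\le3\sqrt d$, and let $\Pi$ be a Poisson process on $K$ with intensity $D$ with respect to $|\cdot|$. Join the points of $\Pi$ at distance at most $1$. If $\ell D\ge Cd$, then the graph is disconnected with probability at most $(DR^d)^2e^{-c\ell D}$.
\end{lem}

\begin{proof}
Write $\Pi=\Pi_1\cup\Pi_2$, where $\Pi_1$ and $\Pi_2$ are independent with intensity $D'=D/2$. Fix $x\in K$. Let $U$ be the union of the sets $H(y)$ over all $y$ in the cluster of $x$ in $\Pi_1\cup\{x\}$, and let $u=|U|$. Note that $u\ge\ell$. We first prove that
\begin{equation}\label{big}
\P\bigl(u\le\tfrac23|K|\bigr)\le2D'|K|\,e^{-c_0\ell D'/40}.
\end{equation}
Define
\[
V=\{z\in U:|H(z)\setminus U|\le\ell/4\},\qquad
Z=\{z\in K\setminus U:|B(z,1)\cap U|\ge\ell/2\},
\]
and put $a=|U\setminus V|$. We show that $a$ and $|Z|$ are small with high probability, and that they cannot both be small unless $U$ is large.

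\emph{Step 1: exploring the cluster.} Keep a list of found points, at first containing only $x$. Let $W$ be the union of $H(y)$ over the current list. Treat the listed points in order. For each such point $y$, sweep the part of $H(y)$ not yet swept with a continuously moving hyperplane, and add to the list every point of $\Pi_1$ that is met. At all times $W\subset U$. When the procedure ends, the swept region and $W$ both equal $U$. The found points form a point process whose compensator is $D'$ times volume on the swept region.

Call a location $z$ \emph{fresh} if $|H(z)\setminus W|>\ell/4$ just before $z$ is swept. Let $N$ be the number of points found at fresh locations so far, and let $T$ be the volume of the fresh locations swept so far. Then $\exp(-N+(1-e^{-1})D'T)$ is a non-negative martingale started at 1. Each point counted in $N$ adds more than $\ell/4$ to $|W|$, so $N\le4u/\ell$. Every location in $U\setminus V$ is fresh, so $T\ge a$ at the end. By Markov's inequality, $D'a/2<4u/\ell+t$ with probability at least $1-e^{-t}$. We take $t=c_0\ell D'/40$, and we may assume that $\ell D'\ge80d/c_0$. With that probability, then,
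\begin{equation}\label{asmall}
a<\frac{c_0u}{10d}+\frac{c_0\ell}{20}.
\end{equation}

Next fix $z\in K$, and let $T_z$ be the volume swept so far within $B(z,1)$. The product of $e^{D'T_z}$ and the indicator that no point of $\Pi_1$ has been found in $B(z,1)$ is also a non-negative martingale started at 1. If $z\in Z$, its final value is at least $e^{\ell D'/2}$. Hence $\E|Z|\le|K|e^{-\ell D'/2}$. Since $20/(c_0\ell)\le D'$, we get
\begin{equation}\label{zsmall}
|Z|\le c_0\ell/20
\end{equation}
with probability at least $1-D'|K|e^{-\ell D'/2}$.

\emph{Step 2: expansion.} Suppose that $u\le\frac23|K|$, and let $\psi(u)=u\min\{d,\log(|K|/u)\}$. We claim that
\begin{equation}\label{expand}
a+|Z|\ge\theta\psi(u)/2 .
\end{equation}
If $a>u/2$, this follows from $\theta d\le1$. Otherwise $|V|\ge u/2$. Consider the compact set $V'=(1-\theta)V+\theta K\subset K$. If $z'=(1-\theta)z+\theta y$ with $z\in V$ and $y\in K$, then Lemma~\ref{lem:geom}(b) gives
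\[
|B(z',1)\cap U|\ge\tfrac34|H(z)|-|H(z)\setminus U|\ge\ell/2 .
\]
Thus $V'\subset U\cup Z$. By the Brunn--Minkowski inequality,
\[
u+|Z|\ge|V'|\ge|V|^{1-\theta}|K|^\theta\ge|V|+\theta|V|\log(|K|/u)\ge u-a+\theta\psi(u)/2,
\]
which is (\ref{expand}).

On the interval $[\ell,\frac23|K|]$ we have $\psi(u)\ge2u/5$. Moreover, $\psi$ is concave, and because $|K|\ge2^d\ge2d$, its values at both endpoints are at least $\ell d/2$. Hence $\psi(u)\ge(u+\ell d)/5$, and (\ref{expand}) gives
\[
a+|Z|\ge\frac{c_0u}{10d}+\frac{c_0\ell}{10}.
\]
This contradicts (\ref{asmall}) and (\ref{zsmall}) taken together, which proves (\ref{big}).

\emph{Step 3: joining the clusters.} By Mecke's formula and (\ref{big}), every cluster of $\Pi_1$ has $|U|>\frac23|K|$, except with probability $2(D'|K|)^2e^{-c_0\ell D'/40}$. The sets $U$ of two such clusters overlap in volume at least $|K|/3\ge2/3$, and a point of $\Pi_2$ in the overlap joins the clusters. The expected number of pairs with no such point is at most $(D'|K|)^2e^{-2D'/3}$. Finally, the expected number of points of $\Pi_2$ with no neighbor in $\Pi_1$ is at most $D'|K|e^{-\ell D'}$. Adding the three bounds proves the lemma.
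\end{proof}

The next lemma is used only in fixed dimension $d\ge2$. It is a strongly subcritical counterpart of the bound on the largest open cluster in \cite{AG}. Let $r=r_n$ satisfy $nr^d\asymp\log n$, and tile $\bbR^d$ by cubes of diameter $r/2$. Two cubes are adjacent if they touch, so points in adjacent cubes are within distance $r$. A \emph{box} is a rectangular block of cubes.

\begin{lem}\label{lem:black}
Color each cube black or white by a rule that depends only on the sample points within distance $r$ of it. Suppose that only cubes in a fixed bounded set can be black. Suppose also that, when the sample is replaced by a Poisson process of intensity $nf$, each cube is black with probability at most $n^{-b}$, for some fixed $b>0$. Then there is a constant $Q$ such that, for the original sample, with probability tending to $1$:

\emph{(a)} every box of side at most $\log n$ cubes contains at most $Q$ black cubes;

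\emph{(b)} the black cubes are covered by pairwise non-touching boxes of side at most $Q$ cubes. Any path of cubes with both ends outside these boxes can be replaced by a white path with the same ends, lying within $Q+1$ cubes of the original path.
\end{lem}

\begin{proof}
Any $Q+1$ cubes include at least $c_dQ$ cubes at mutual distance more than $2r$, where $c_d>0$ depends only on $d$. Their colors are independent in the Poisson model. In that model, (a) therefore fails with probability at most $n^{1-bc_dQ+o(1)}$, which is $o(1/n)$ for large $Q$. Conditioning on the total number of points being $n$ multiplies this by $O(\sqrt n)$.

For (b), start from the black cubes and repeatedly replace two touching boxes by their bounding box. A box built from $j$ black cubes has side at most $j$. The first box with $j>Q$ would have $j\le2Q$, contradicting (a). This gives the cover. The layer of cubes surrounding each final box is white, and it is connected because $d\ge2$. A path can therefore go around each box that it meets.
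\end{proof}

\subsection{Main proofs}

\subsubsection{Proof of Proposition \ref{prp:conn}}

Let $\Lambda=\log(D/L)$. We may assume that $\Lambda\ge1$, so that $2\le R\le3\sqrt d$. We have
\[
\frac{d+2}{4R^2-1}\le\frac{2\Lambda}{(1+\eta)^2}+1 .
\]
Since $\bar\Phi(x)\ge c_\eta e^{-(1+\eta)x^2/2}$, Lemma~\ref{lem:geom}(a) yields
\begin{equation}\label{ellD}
\ell D\ge c_\eta e^{-\Lambda/(1+\eta)}D=c_\eta(D/L)^{\eta/(1+\eta)}L .
\end{equation}
By the choice of $C$, we can thus make $\ell D/L$ larger than any given constant.

For $j\in\mathbb Z$, let $\lambda_j=2^j$ and define $s_j$ by $n\lambda_jv_ds_j^d=D/2$. Let $\Gamma_j$ be the set of $x$ such that $f\ge\lambda_j$ on $B(x,Rs_j)$. Let $\mathcal N_j$ be a maximal subset of $\Gamma_j$ with mutual distances at least $s_j$. Given $\lambda,s,A$ as in the statement, the index $j$ with $\lambda/2<\lambda_j\le\lambda$ satisfies $s_j\le s$ and $A\subset\Gamma_j$.

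We may therefore assume that some $\Gamma_j$ is non-empty. Since $F$ has mass 1, this forces $DR^d\le2n$. In particular, $n\ge D$ and $d\le2L$. The open balls of radius $s_j/2$ around the points of $\mathcal N_j$ are disjoint and lie in $\{f\ge\lambda_j\}$. Also $\sum_j\lambda_j\vol\{f\ge\lambda_j\}\le2\int f=2$. The total number of points in all the nets $\mathcal N_j$ is thus at most $2^{d+2}n/D\le n^2$.

Extend the sample to an infinite i.i.d.\ sequence. Take independent uniform marks $Y_i\in[0,1]$ and an independent $M\sim\operatorname{Poi}(n/2)$. Let $\Pi_j$ consist of the $X_i$ with $i\le M$ and $Y_if(X_i)\le\lambda_j\le f(X_i)$. This is a Poisson process of Lebesgue intensity $n\lambda_j/2$ on $\{f\ge\lambda_j\}$. Consider the following events, the last three being required for all $j$.
\begin{enumerate}
\item $n/4\le M\le n$. This fails with probability at most $2e^{-cn}$.
\item For every $x\in\mathcal N_j$, the set $\Pi_j\cap B(x,Rs_j)$ is connected at range $s_j$. After rescaling, the intensity is $D/4$, and Lemma~\ref{lem:ball} applies by (\ref{ellD}) and $d\le2L$. The event fails with probability at most $n^4e^{-c\ell D}$.
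\item For all $x,x'\in\mathcal N_j$ with $\|x-x'\|\le2s_j$, the ball $B((x+x')/2,s_j)$ meets $\Pi_j$. This fails with probability at most $n^4e^{-D/4}$.
\item For every $i\le n$ with $X_i$ within distance $s_j$ of $\mathcal N_j$, the ball $B(X_i,s_j)$ meets $\Pi_j$. Given such an $X_i$, each other point falls in this ball and passes the test on its mark with probability $D/(2n)$. So the probability that event 1 holds and this one fails is at most $n^3e^{-D/10}$.
\end{enumerate}
By (\ref{ellD}), all four hold with probability at least $1-e^{-L}$. Assume that they do. Then each $\Pi_j$ is a subset of the sample.

Take $\lambda,s,A$ and the index $j$ chosen above. The open balls of radius $s_j$ around $\mathcal N_j$ cover $A$. Since $A$ is connected, those that meet $A$ have a connected intersection graph. Because $R\ge2$, the ball in event 3 lies in both $B(x,Rs_j)$ and $B(x',Rs_j)$. By events 2 and 3, the sets $\Pi_j\cap B(x,Rs_j)$ attached to these centers have a union that is connected at range $s_j$. This union lies in $A_{(R+1)s}$. By event 4, every sample point of $A$ is within distance $s_j$ of it. \qed

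\subsubsection{Proof of Theorem \ref{thm:upper}}

With probability at least $1-2e^{-L}\ge1-\delta$, the conclusions of Lemma~\ref{lem:core} and of Proposition~\ref{prp:conn}, with $D=\alpha^dk$, both hold. Consider a separated pair that satisfies (\ref{upper}). Set $r=(1+\eps/2)^{1/d}r_0$ and $s=\alpha r$, so that $n\lambda v_ds^d\ge D$.

Write $R=2+y$, so that (\ref{upper}) reads $\rho\ge y+13$. We have $y\le\sqrt d$. Since $\log(D/L)\ge d\log\alpha\ge d(\alpha-1)/2$, we also have $(\alpha-1)y\le1$. Therefore
\[
\frac{(R+1)s+r}{r_0}\le\alpha\Bigl(1+\frac1{2d}\Bigr)(y+3)+\frac32\le y+13\le\frac\sigma{r_0}.
\]
Each sample point $X_i\in A_{(R+1)s}$ thus has $B(X_i,r)\subset A_\sigma$. Then $nF(B(X_i,r))\ge(1+\eps/2)k$, and $X_i$ is a vertex of $G_r$. By Proposition~\ref{prp:conn}, the sample points of $A$ lie in one component. The same holds for $A'$.

A path in $G_r$ from $A$ to $A'$, drawn with straight edges, would meet $S$. Its edges have length at most $2r$, so one of its vertices $X_i$ would lie in $S_r$. As $2r\le\sigma$, that vertex would satisfy
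\[
nF(B(X_i,r))\le(1-\eps)(1+\eps/2)k\le(1-\eps/2)k,
\]
contrary to Lemma~\ref{lem:core}. \qed

\subsubsection{Proof of Theorem \ref{thm:lower}}

Put $\bar\rho=(1-\eta)\sqrt{d/(8\log(\alpha^dk))}$. By (\ref{lower}), $\bar\rho\ge C$, so we may assume that $\bar\rho$ and $d$ are large in terms of $\eta$. Note also that $k\ge\log n\ge d$.

\emph{The density.} Choose $\lambda$ with $n\lambda v_d=k$, so that $r_0=1$, and let $\sigma=\rho\le\sqrt d$. Write $x=(x_1,x_\perp)\in\bbR\times\bbR^{d-1}$. With $h=10\sqrt d$ and $m=5d^2$, define three cylinders:
\begin{align*}
T_1&=\{-3h\le x_1\le3h,\ \|x_\perp\|\le h\},\\
T_2&=\{3h\le x_1\le3h+m,\ \|x_\perp\|\le\sigma\},\\
T_3&=\{3h+m\le x_1\le5h+m,\ \|x_\perp\|\le h\}.
\end{align*}
Let $f=\lambda/3$ on the part of $T_1$ where $-h<x_1<h$, and let $f=\lambda$ on the rest of $T_1\cup T_2\cup T_3$. The mass used is at most
\[
(k/n)\sqrt d\,h^{d-1}(8h+m)\le kd^d/n\le1 .
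\]
Spread any remaining mass on a ball in $\{x_1>6h+m\}$, and let $f=0$ elsewhere.

Let $r=4^{1/d}\le2$. Let $A'$, $B_1$ and $B_2$ be the balls of radius $r$ centered at $-2he_1$, $2he_1$ and $(4h+m)e_1$. Let $A$ be the union of $B_1$, $B_2$ and the segment between their centers. Then $f=\lambda$ on $A_\sigma\cup A'_\sigma$. Taking $S=\{x_1=0\}$ shows that the pair is $(\sigma,1/2)$-separated, with resolution $\rho$. Each of the three balls contains a sample point, except with probability $3e^{-4k}$.

We show that $G_r$ joins $A'$ to $B_1$ but does not join $B_1$ to $B_2$. The first fact rules out all radii at least $r$, and the second rules out all radii at most $r$.

\emph{The wide valley percolates.} Let $A''$ be the union of $A'$, $B_1$ and the segment between their centers. Apply Proposition~\ref{prp:conn} to $A''$ at level $\lambda/3$, with $L=\log n$, $s=r$ and $D=4k/3$. Since $R\le3\sqrt d$, we have $A''_{(R+2)r}\subset T_1$. Every point $X_i$ of the resulting chains has $nF(B(X_i,r))\ge4k/3$, and is thus a vertex by Lemma~\ref{lem:core} with $\eps=1$. So $G_r$ joins the sample points of $A'$ and $B_1$, except with probability $2/n$.

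\emph{The narrow tube does not.} Let $s=\alpha r\in[1,4]$. A ball of radius $s$ at density $\lambda$ holds $4\alpha^dk$ points on average. Define
\[
\varphi(z)=e^{-b\|z_\perp\|^2/2},\qquad b=\frac{(1-\eta/2)d}{2\bar\rho^2}.
\]
For large $d$,
\[
\P(\|\xi_\perp\|^2<1-\eta/2)\le2\omega(1-\eta/2)^{(d-1)/2}\le e^{-\eta d/8}.
\]
Let $\|z_\perp\|\le\bar\rho$. We split the expectation according to this event, and use (\ref{subg}) and the Cauchy--Schwarz inequality:
\begin{align*}
\frac{\E\varphi(z+\xi)}{\varphi(z)}
&=\E\exp\bigl(-b\langle z_\perp,\xi_\perp\rangle-b\|\xi_\perp\|^2/2\bigr)\\
&\le\exp\Bigl(\frac{b^2\bar\rho^2}{2d}-\frac{b(1-\eta/2)}2\Bigr)+\exp\Bigl(\frac{b^2\bar\rho^2}{d}-\frac{\eta d}{16}\Bigr)\\
&\le2\exp\Bigl(-\frac{(1-\eta/2)^2d}{8\bar\rho^2}\Bigr)\le2(\alpha^dk)^{-1-\eta}.
\end{align*}
The last line uses $\bar\rho^2\ge6/\eta$. Every $x\in T_2$ has $\|x_\perp\|/s\le\bar\rho$. For such $x$, and for $k$ large, it follows that
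\[
n\lambda\int_{T_2\cap B(x,s)}\varphi(y/s)\,dy\le8k^{-\eta}\varphi(x/s)\le k^{-\eta/2}\varphi(x/s).
\]
Moreover, $e^{-d/4}\le\varphi(x/s)\le1$ on $T_2$.

Now iterate this inequality $d^2$ times. The expected number of sequences of $d^2+1$ distinct sample points in $T_2$, with steps of length at most $s$, is at most
\[
nF(T_2)\,e^{d/4}k^{-\eta d^2/2}\le kd^de^{d/4}k^{-\eta d^2/2}\le1/k,
\]
because $k\ge d$ and $d$ is large. A self-avoiding path in $G_r$ from $B_1$ to $B_2$ has to cross the slab $\{3h<x_1<3h+m\}$ in steps of length at most 4. It would therefore contain such a sequence.

The exceptional probabilities add up to at most $3e^{-4k}+2/n+1/k\le4/k$. \qed

\subsubsection{Proof of Theorem \ref{thm:fixed}}

In this proof, constants may depend on all the fixed quantities, and assertions about the sample hold with probability tending to 1. For $m>\beta$, let
\[
I(m)=m-\beta-\beta\log(m/\beta),
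\]
with $I(m)=m$ if $\beta=0$. A binomial or Poisson variable with mean at least $(m+o(1))\log n$ is below $k$ with probability at most $n^{-I(m)+o(1)}$, by Chernoff's bound. A Poisson variable with mean $m\log n$ equals $k-2$ with probability $n^{-I(m)+o(1)}$, by Stirling's formula, locally uniformly in $m$.

We define $r$ by $nv_dr^d=\tau\log n$, for a constant $\tau>0$ close to $\beta/\mu$. Observe that $I(\tau\lambda)\to\beta/\beta_*$ as $\tau\to\beta/\mu$. Once $\tau$ is fixed, $\eta>0$ denotes a sufficiently small constant.

\medskip
\emph{Case $\beta<\beta_*$.} Choose $\tau>\beta/\mu$ with $I(\tau\lambda)<1$. By monotonicity in $r$, it suffices to show that some sample point of $A\cup A'$ is not a vertex of $G_r$, and that $G_r$ joins $A$ to $A'$.

The set $A\cup A'$ contains a ball on which $\lambda\le f\le\lambda+\eta$. Pack it with $n^{1-o(1)}$ disjoint balls of radius $(1+\eta)r$. Call one of them sparse if it has exactly one point within distance $\eta r$ of its center and exactly $k-2$ other points. The central point of a sparse ball is not a vertex. For a Poisson process of intensity $nf$, the balls are sparse independently. For small $\eta$, each is sparse with probability at least $n^{-1+c}$, because $I(\tau\lambda)<1$. Hence no ball is sparse with probability at most $\exp(-n^{c/2})$. This remains negligible after conditioning on the total number of points.

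By the definition of $\mu$, there are a path $\gamma$ from the interior of $A$ to the interior of $A'$ and a $\sigma>0$ such that $f\ge\mu-\eta$ on $\gamma_{2\sigma}$. Color a cube black if it lies in $\gamma_\sigma$ and contains no vertex of $G_r$. In the Poisson model, a cube in $\gamma_\sigma$ is empty with probability at most $n^{-c}$. The expected number of its points that are not vertices is also at most $n^{-c}$, since $\tau(\mu-\eta)>\beta$. So Lemma~\ref{lem:black} applies. The covering boxes have diameter $O(r)$ and do not touch, so there are cubes outside them within distance $O(r)$ of each end of $\gamma$. Part (b) then gives a white path in $\gamma_\sigma$ from a cube inside $A$ to a cube inside $A'$. Choosing a vertex in each of its cubes yields a path in $G_r$.

\medskip
\emph{Case $\beta>\beta_*$.} Choose $\tau\in(\beta/\lambda,\beta/\mu)$ with $I(\tau\lambda)>1$. Then also $\tau\lambda>1$. The set $S=\{f\le\mu+\eta\}$ meets every path from $A$ to $A'$. By uniform continuity, there is a $\sigma>0$ with $f\le\mu+2\eta$ on $S_{2\sigma}$ and $f\ge\lambda-\eta$ on $(A\cup A')_{2\sigma}$.

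We first prove separation. Color a cube black if it lies in $S_\sigma$ and contains a vertex of $G_r$. Since $\tau(\mu+2\eta)<\beta$, the expected number of vertices in such a cube is at most $n^{-c}$ in the Poisson model. A path in $G_r$ from $A$ to $A'$ meets $S$, so it has a stretch of diameter at least $\sigma/3$ within $S_{\sigma/2}$. The vertices on this stretch lie in black cubes, and consecutive ones are within distance $2r$. For large $n$, some box of bounded side then contains more than $Q$ black cubes. Lemma~\ref{lem:black}(a) excludes this.

We turn to connectivity. As $I(\tau(\lambda-\eta))>1$, a union bound shows that all sample points in $(A\cup A')_\sigma$ are vertices. We claim that, for some constant $c_1>0$, every sample point of $A\cup A'$ starts a chain of sample points, with steps at most $r$, that reaches distance $c_1$.

For this we use the following theorem of Penrose \cite{P97}. A homogeneous Poisson process of intensity $t$ on a fixed cubic torus is connected at range $r$, with probability tending to 1, if $tv_dr^d-\log t\to\infty$ as $t\to\infty$.

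Thin the sample as in the proof of Proposition~\ref{prp:conn}, now with $M\sim\operatorname{Poi}((1-\eta)n)$, so that $(1-2\eta)n\le M\le n$. The sample then contains a Poisson process $\Pi$ of intensity $(1-\eta)(\lambda-\eta)n$ on $(A\cup A')_\sigma$. Since $(1-2\eta)(\lambda-\eta)\tau>1$, a union bound shows that every sample point of $A\cup A'$ is within distance $r$ of $\Pi$. Cover $A\cup A'$ by finitely many fixed cubes whose threefold concentric enlargements lie in $(A\cup A')_{\sigma/2}$. Identify opposite faces of each enlargement. By Penrose's theorem, $\Pi$ is connected on each of these tori. A point of $\Pi$ within distance $r$ of the central cube is therefore joined to a point near the faces. Stopping this chain before it first crosses a face proves the claim, with chains inside $(A\cup A')_{\sigma/2}$.

Finally, color a cube of the fine tiling black if it lies in $(A\cup A')_\sigma$ and is empty. Lemma~\ref{lem:black} applies again. Take two sample points of $A$, with their chains truncated so as to stay in $A_{\sigma/2}$. Each chain, drawn with straight edges, has diameter bounded below, and so passes through a cube outside the covering boxes. That cube is white, and a sample point in it is within distance $r/2+r/2$ of a point of the chain. Since $A_{\sigma/2}$ is connected, Lemma~\ref{lem:black}(b) joins the two cubes by a white path in $A_\sigma$. So the two sample points lie in the same component of $G_r$. The same argument applies to $A'$. \qed

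\subsubsection{Proof of Corollary \ref{cor:hart}}

Suppose that $k/\log n\to\infty$, and let $A,A'$ be distinct components of $\{f\ge\lambda\}$. Their merge level $\mu$ is below $\lambda$. Indeed, if it were not, they would share a component of the compact set $\{f\ge t\}$ for every $t\in(0,\lambda)$. The decreasing intersection of these components would then be a connected subset of $\{f\ge\lambda\}$ containing both.

By uniform continuity, the set $S=\{f\le(\lambda+\mu)/2\}$ shows that the pair is $(\sigma,\eps)$-separated for some $\sigma,\eps>0$. Its resolution tends to infinity because $k=o(n)$. Theorem~\ref{thm:upper} with $\delta=1/n$ now gives consistency.

Conversely, suppose that $k/\log n\to\beta<\infty$ along a subsequence. Choose $f$ such that $\{f\ge\lambda\}$ consists of two disjoint balls, with merge level $\mu$ so close to $\lambda$ that $\beta_*>\beta$. Theorem~\ref{thm:fixed}, whose proof applies along the subsequence, shows that the estimator is not consistent for $f$. \qed

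\begin{thebibliography}{99}

\bibitem{AG} Arias-Castro, E. and Grimmett, G.R. (2013). Cluster detection in networks using percolation. \emph{Bernoulli} \textbf{19} 676--719.

\bibitem{BNRSW} Balakrishnan, S., Narayanan, S., Rinaldo, A., Singh, A. and Wasserman, L. (2013). Cluster trees on manifolds. In \emph{Advances in Neural Information Processing Systems} \textbf{26}.

\bibitem{CMS} Campello, R.J.G.B., Moulavi, D. and Sander, J. (2013). Density-based clustering based on hierarchical density estimates. In \emph{Proc. PAKDD} 160--172.

\bibitem{CD} Chaudhuri, K. and Dasgupta, S. (2010). Rates of convergence for the cluster tree. In \emph{Advances in Neural Information Processing Systems} \textbf{23}.

\bibitem{CDKL} Chaudhuri, K., Dasgupta, S., Kpotufe, S. and von Luxburg, U. (2014). Consistent procedures for cluster tree estimation and pruning. \emph{IEEE Trans. Inform. Theory} \textbf{60} 7900--7912.

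\bibitem{EBW} Eldridge, J., Belkin, M. and Wang, Y. (2015). Beyond Hartigan consistency: Merge distortion metric for hierarchical clustering. In \emph{Proc. COLT}.

\bibitem{EKSX} Ester, M., Kriegel, H.-P., Sander, J. and Xu, X. (1996). A density-based algorithm for discovering clusters in large spatial databases with noise. In \emph{Proc. KDD} 226--231.

\bibitem{H} Hartigan, J.A. (1981). Consistency of single linkage for high-density clusters. \emph{J. Amer. Statist. Assoc.} \textbf{76} 388--394.

\bibitem{J} Jiang, H. (2017). Density level set estimation on manifolds with DBSCAN. In \emph{Proc. ICML}.

\bibitem{KLS} Kannan, R., Lov\'asz, L. and Simonovits, M. (1997). Random walks and an $O^*(n^5)$ volume algorithm for convex bodies. \emph{Random Structures Algorithms} \textbf{11} 1--50.

\bibitem{MHL} Maier, M., Hein, M. and von Luxburg, U. (2009). Optimal construction of $k$-nearest-neighbor graphs for identifying noisy clusters. \emph{Theoret. Comput. Sci.} \textbf{410} 1749--1764.

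\bibitem{P95} Penrose, M.D. (1995). Single linkage clustering and continuum percolation. \emph{J. Multivariate Anal.} \textbf{53} 94--109.

\bibitem{P96} Penrose, M.D. (1996). Continuum percolation and Euclidean minimal spanning trees in high dimensions. \emph{Ann. Appl. Probab.} \textbf{6} 528--544.

\bibitem{P97} Penrose, M.D. (1997). The longest edge of the random minimal spanning tree. \emph{Ann. Appl. Probab.} \textbf{7} 340--361.

\bibitem{P03} Penrose, M.D. (2003). \emph{Random Geometric Graphs}. Oxford: Oxford Univ. Press.

\bibitem{SS} Sriperumbudur, B. and Steinwart, I. (2012). Consistency and rates for clustering with DBSCAN. In \emph{Proc. AISTATS}.

\bibitem{WLR} Wang, D., Lu, X. and Rinaldo, A. (2019). DBSCAN: Optimal rates for density-based cluster estimation. \emph{J. Mach. Learn. Res.} \textbf{20}.

\bibitem{W} Wishart, D. (1969). Mode analysis: A generalization of nearest neighbor which reduces chaining effects. In \emph{Numerical Taxonomy} (A.J. Cole, ed.). London: Academic Press.

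\end{thebibliography}

\end{document}
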